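# Heavy-Traffic Analysis of Sojourn Time under Fair Scheduling Policies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scheduling policy for the M/GI/1 queue is called fair if no job size has a larger mean sojourn time than under Processor Sharing. We determine the least mean sojourn time of a fair policy in heavy traffic, and we analyse the Fair Sojourn Protocol. If job sizes have finite variance, both mean sojourn times grow like $1/(1-\rho)$, with explicit constants. Fairness then costs an unbounded factor over SRPT whenever sizes are unbounded. If the tail of the size distribution has Matuszewska indices in $(-2,-1)$, fairness is asymptotically free. In both cases the optimum is attained by a policy that, on every sample path, completes every job no later than Processor Sharing does.

## 1 Introduction

The Shortest Remaining Processing Time (SRPT) policy minimises the mean sojourn time in a single-server queue [14], and its advantage grows with the load $\rho$. Under Processor Sharing (PS) the mean sojourn time is of order $1/(1-\rho)$. SRPT improves on this by a logarithmic factor for exponential job sizes [2], and by a polynomial factor for Pareto job sizes [13]. The usual objection to SRPT is that large jobs pay for this gain.

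Bansal and Harchol-Balter [3] and Wierman and Harchol-Balter [18] made the objection precise. They call a policy *fair* if a job of size $x$ has mean sojourn time at most $x/(1-\rho)$, its value under PS, for every $x$. SRPT is fair at loads up to $1/2$, but not in general at higher loads. Brown [5] observed that very heavy tails are special, in that even the Foreground-Background (FB) policy can then be fair. Friedman and Henderson [8] introduced the Fair Sojourn Protocol (FSP), which is *protective*: every job leaves no later than it would under PS. Further protective policies were proposed in [9, 10], and the survey [17] gives more background.

This line of work raises a basic question: **is there a fair policy whose mean sojourn time is close to that of SRPT at all loads?** Simulations of FSP suggest that there is. As far as we know, however, the only general guarantee for FSP is the one it inherits from PS. Neither its growth rate in heavy traffic nor that of the best fair policy has been determined.

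We answer the question with an idea from the analysis of FB by Kamphorst and Zwart [11]. In heavy traffic, the mean sojourn time is decided by the jobs that carry the workload, and these can be located by comparison with queues from which the large job sizes have been cut off. For FB this identifies a critical size that increases with the load, and a dichotomy between finite and infinite variance. Fairness limits the work that each job size can carry, and we find that this changes the picture in only one half of the dichotomy.

1. **Finite variance.** Every fair policy has mean sojourn time at least $\kappa/(1-\rho)$, where $\kappa>0$ is explicit. A protective policy that does not use the size distribution attains this bound asymptotically (Theorem 3.1). The answer to the question is therefore negative for every unbounded size distribution with finite variance, including the exponential distribution (Corollary 3.3).

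2. **The Fair Sojourn Protocol.** We obtain the exact heavy-traffic constant of FSP for every size distribution with finite variance. It is at most twice the constant of the best fair policy, and the factor two cannot be improved (Theorem 3.2).

3. **Infinite variance.** Under the tail condition of [11], FSP has logarithmic mean sojourn time. If the upper Matuszewska index is also below $-1$, a simple combination of FSP and SRPT is protective and asymptotically as good as SRPT (Theorem 3.4). The Pareto distribution with index two lies between the two regimes, with growth exponent $1/2$ (Theorem 3.5).

Several ingredients are borrowed. The characterisation of protective schedules by slack is due to Friedman and Hurley [9], and our policy for finite variance is a variant of Shortest Fair Sojourn [10]. The threshold that describes FSP resembles the frontier of an earliest-deadline-first queue [7]. The identity that expresses the number of jobs as an integral of workloads is from [1, 16].

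Some questions remain. We use different policies in the two regimes, and we do not know whether one natural policy is optimal in both. At Pareto index two, our bounds differ by a logarithmic factor.

Section 2 describes the model and the policies, and Section 3 states the results. The lower bound is derived in Section 4. Sections 5 and 6 treat finite and infinite variance, respectively.

## 2 Preliminaries

Jobs arrive as a Poisson process of rate $\lambda$ at a preemptive server of unit speed. Their sizes are i.i.d. copies of $B>0$, which has c.d.f. $F$, tail $\bar F=1-F$, finite mean and right endpoint $x_R\le\infty$. The load is $\rho=\lambda\mathbb E[B]<1$. We fix $F$ and let $\rho\uparrow1$. Write

$$\varepsilon=1-\rho,\qquad \ell=\log(1/\varepsilon),\qquad \rho(x)=\lambda\mathbb E[B;B\le x],\qquad m_2(x)=\mathbb E[(B\wedge x)^2],$$

and $G(x)=\int_0^x\bar F(t)\,dt/\mathbb E[B]$. The input is defined on the whole time axis, and quantities without a time argument refer to time $0$.

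Let $X_b(t)$ be the total size of the jobs of size at most $b$ that arrive in $[-t,0]$, minus $t$. Then $W_b=\sup_{t\ge0}X_b(t)$ is the stationary workload of a queue fed by these jobs alone, and

$$\mathbb E[W_b]=\frac{\lambda\mathbb E[B^2;B\le b]}{2(1-\rho(b))}.\tag{2.1}$$

Let $N$ be the number of jobs in the system, and $V_x$ the total remaining size of the jobs with remaining size at most $x$. Every state satisfies $N=\int_0^\infty V_x\,x^{-2}dx$ [1, 16]. Under SRPT, $\mathbb E[V_x]=\lambda m_2(x)/(2(1-\rho(x)))$ [15]. Little's law gives

$$\lambda\mathbb E[T_{\rm SRPT}]=\int_0^\infty\frac{\lambda m_2(x)}{2x^2(1-\rho(x))}\,dx\ \ge\ \frac12\int\frac{d\rho(t)}{1-\rho(t)}\ \ge\ \frac\ell2,\tag{2.2}$$

where we used $\lambda m_2(x)\ge\int_{(0,x]}t\,d\rho(t)$ and Fubini's theorem.

### Fair and protective policies

A policy may use the job sizes, $F$, $\lambda$ and randomisation. We only require its schedule to be jointly stationary with the input. Let $T_\pi$ be the sojourn time of a generic job under $\pi$, and $T_\pi(x)$ that of a job of size $x$.

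The policy is *fair* if $\mathbb E[T_\pi(x)]\le x/\varepsilon$ for $F$-almost every $x$. It is *protective* if no job ever leaves later than it would under PS with the same input. Protective policies are fair. We write $T_{\rm fair}$ for the infimum of $\mathbb E[T_\pi]$ over all fair policies.

### The virtual PS queue

Run PS on the same input, and let $Q(t)$ be its number of jobs. Virtual time $v(t)$ increases at rate $1/Q(t)$ when $Q(t)\ge1$, and is constant otherwise. A job $j$ that arrives at time $t_j$ has

- deadline $d_j=v(t_j)+B_j$,
- virtual age $A_j(t)=v(t)-v(t_j)$,
- virtual residual size $R_j(t)=d_j-v(t)$.

It leaves the PS queue when $R_j=0$. Its remaining size in the real queue is $Y_j$, and it is *unfinished* if $Y_j>0$. Each job also carries an independent uniform label $\xi_j\in[0,1]$. Unless stated otherwise, sums over $j$ range over the jobs in the PS queue.

The stationary law of PS is classical; see [12, Section 3.3], with the size taken as the class. We have $\mathbb P(Q=n)=\varepsilon\rho^n$. Given $Q$, the triples $(B_j,R_j,\xi_j)$ are i.i.d. copies of $(\hat B,\hat R,\hat\xi)$, where

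$$\mathbb E[f(\hat B,\hat R,\hat\xi)]=\frac1{\mathbb E[B]}\,\mathbb E\int_0^Bf(B,r,\xi)\,dr.\tag{2.3}$$

This law does not depend on $\rho$. Put $\hat A=\hat B-\hat R$. It follows that

$$\mathbb E\sum_jf(B_j,R_j,\xi_j)=\frac\lambda\varepsilon\,\mathbb E\int_0^Bf(B,r,\xi)\,dr.\tag{2.4}$$

### Three policies

Each policy below selects an unfinished job at every arrival and every completion, and serves it until the next such epoch. None of them uses $F$ or $\lambda$.

- **FSP** selects a job of least *rank* $R_j$.
- **Fair SRPT (FSRPT)** selects a job of least *rank* $\min\{R_j,Y_j\}$.
- **Fair Shortest Job First (FSJF)** uses the slack
$$\sigma(y)=\sum_j\min\{R_j,y\}-\sum_{j:R_j\le y}Y_j.$$
An unfinished job $k$ is *eligible* if $B_k\le\sigma(R_m)$ for every unfinished job $m$ with $R_m<R_k$. FSJF selects the eligible job for which $(B_k,\xi_k)$ is lexicographically smallest.

Ties in rank go to the earlier arrival. Under FSP and FSRPT, the rank of the job in service falls at rate at least $1/Q$ and all other ranks fall at rate at most $1/Q$. The job in service therefore has least rank at all times. Under FSJF, an unfinished job with earliest deadline is always eligible. All three policies are thus work-conserving, and they have the same busy periods as PS.

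### Matuszewska indices and asymptotic relations

For $x_R=\infty$, let $\beta(\bar F)\le\alpha(\bar F)$ be the lower and upper Matuszewska indices of $\bar F$. We only need their characterisation in [4, Proposition 2.2.1]. The condition $\beta(\bar F)>-2$ means that, for some $\gamma<2$ and $D,x_0>0$,

$$\bar F(y)\ge D\,(y/x)^{-\gamma}\bar F(x),\qquad y\ge x\ge x_0.\tag{2.5}$$

The condition $\alpha(\bar F)<-1$ means that, for some $\gamma'>1$ and $D',x_0>0$,

$$\bar F(y)\le D'(y/x)^{-\gamma'}\bar F(x),\qquad y\ge x\ge x_0.\tag{2.6}$$

Both hold if $\bar F$ is regularly varying with index in $(-2,-1)$.

The symbols $\sim$, $o$, $O$ and $\Theta$ refer to $\rho\uparrow1$. In Section 6 we assume $\rho\ge1/2$, and $c,c',C$ denote positive constants that depend only on $F$.

## 3 Main results and discussion

We begin with finite variance. The function

$$\psi(x)=\tfrac12\mathbb E[B^2]-\mathbb E[B(B-x)^+]$$

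is concave and increases from $-\mathbb E[B^2]/2$ to $\mathbb E[B^2]/2$, so it has a unique zero $y^*$. Define

$$\kappa=\max_{x>0}\frac{\psi(x)}x,\qquad \varphi=\mathbb E[(B-y^*)^+].$$

Section 4 shows that $\kappa$ is the part of $\mathbb E[B]$ contributed by the largest jobs that together account for half of $\mathbb E[B^2]$.

**Theorem 3.1.** *Assume $\mathbb E[B^2]<\infty$. Then $T_{\rm fair}\ge\kappa/(1-\rho)$ for every $\rho<1$. Moreover, FSJF is protective and*

$$T_{\rm fair}\sim\mathbb E[T_{\rm FSJF}]\sim\frac{\kappa}{1-\rho}.$$

The factor one half has a simple origin. Under PS, a job in the system has on average received half of its service. A size-aware policy can leave a job untouched until just before its PS departure, so that the job carries twice as much work. Fairness allows no more than that. The jobs that wait must therefore account for half of the second moment, however high the load is.

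**Theorem 3.2.** *If $\mathbb E[B^2]<\infty$, then $\mathbb E[T_{\rm FSP}]\sim\varphi/(1-\rho)$. We have $\kappa\le\varphi\le2\kappa$, and the supremum of $\varphi/\kappa$ over all $F$ equals $2$.*

The next corollary gives the price of fairness.

**Corollary 3.3.** *If $\mathbb E[B^2]<\infty$, then $T_{\rm fair}/\mathbb E[T_{\rm SRPT}]\to2x_R\kappa/\mathbb E[B^2]$. In particular, the ratio diverges if and only if $x_R=\infty$.*

*Proof.* The ratio $\varepsilon/(1-\rho(x))$ is at most one. It tends to zero for $x<x_R$ and equals one for $x\ge x_R$. Since $\int_0^\infty m_2(x)x^{-2}dx=2\mathbb E[B]$, dominated convergence in (2.2) gives $\varepsilon\mathbb E[T_{\rm SRPT}]\to\mathbb E[B^2]/(2x_R)$. Now apply Theorem 3.1. ∎

With infinite variance, larger jobs can carry all the work of smaller ones, and the obstruction disappears.

**Theorem 3.4.** *FSP and FSRPT are protective. Moreover:*

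1. *If $\mathbb E[B^2]=\infty$, then $\mathbb E[T_{\rm FSP}]=o(1/(1-\rho))$.*
2. *If $\beta(\bar F)>-2$, then $\mathbb E[T_{\rm FSP}]=\Theta\big(\log\frac1{1-\rho}\big)$.*
3. *If $-2<\beta(\bar F)\le\alpha(\bar F)<-1$, then $\mathbb E[T_{\rm FSRPT}]\sim T_{\rm fair}\sim\mathbb E[T_{\rm SRPT}]$.*

That FSP is protective was shown in [8]. Our last result concerns the boundary between the two regimes.

**Theorem 3.5.** *Let $\bar F(x)=x^{-2}$ for $x\ge1$. There are $c,C>0$ such that, for $\rho$ close to one,*

$$\frac{c}{\sqrt{\varepsilon\ell}}\le T_{\rm fair}\le\mathbb E[T_{\rm FSP}]\le C\sqrt{\frac\ell\varepsilon}.$$

Table 1 lists some examples. For exponential sizes the price of fairness grows only like $0.25\,\ell$, so it is easily missed in simulations. For Pareto sizes, the growth exponent of SRPT is continuous in the index, whereas that of $T_{\rm fair}$ jumps from $0$ to $1/2$ to $1$.

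| Job sizes | $\mathbb E[T_{\rm SRPT}]$ | $T_{\rm fair}$ | $\mathbb E[T_{\rm FSP}]$ |
|---|---|---|---|
| Deterministic, $B=1$ | $1/(2\varepsilon)$ | $1/(2\varepsilon)$ | $1/(2\varepsilon)$ |
| Exponential, mean 1 | $1/(\varepsilon\ell)$ | $0.253\ldots/\varepsilon$ | $0.317\ldots/\varepsilon$ |
| Pareto, $\alpha>2$ | $\Theta(\varepsilon^{-\frac{\alpha-2}{\alpha-1}})$ | $2^{-\frac{\alpha-1}{\alpha-2}}\mathbb E[B]/\varepsilon$ | $\Theta(1/\varepsilon)$ |
| Pareto, $\alpha=2$ | $\Theta(\ell^2)$ | $\varepsilon^{-1/2+o(1)}$ | $\varepsilon^{-1/2+o(1)}$ |
| Pareto, $1<\alpha<2$ | $\frac{\mathbb E[B]\,\ell}{\alpha(2-\alpha)}$ | $\frac{\mathbb E[B]\,\ell}{\alpha(2-\alpha)}$ | $\Theta(\ell)$ |

*Table 1: Heavy-traffic behaviour of the mean sojourn time. The SRPT column follows from (2.2); see also [2, 13].*

## 4 Lower bound on the mean sojourn time

The lower bound compares the work that must be present with the work that a fair policy lets large jobs carry.

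**Proposition 4.1.** *Suppose that $\mathbb E[T_\pi(x)]\le\theta x/\varepsilon$ for $F$-almost every $x$. Let $y>0$, and let $b\le\infty$ satisfy $\mathbb E[B^2;B\le b]<\infty$. Then*

$$\mathbb E[T_\pi]\ge\frac1y\left(\frac{\mathbb E[B^2;B\le b]}{2(1-\rho(b))}-\frac{\theta\,\mathbb E[B(B-y)^+;B\le b]}{\varepsilon}\right).$$

*Proof.* The remaining work of the jobs of size at most $b$ is at least $X_b(t)$ for every $t$, and hence at least $W_b$. Each job contributes at most $B$ to it, for a time $T_\pi$. The relation between customer and time averages [6] gives

$$\mathbb E[W_b]\le\lambda\mathbb E[BT_\pi;B\le b].$$

Use $B\le y+(B-y)^+$, apply the hypothesis to the second term, and substitute (2.1). ∎

With $b=\infty$ and $\theta=1$, we obtain the lower bound of Theorem 3.1.

*Remark.* For any fixed $\theta\ge1$, taking $b=\infty$ and $y$ large gives a bound of order $1/\varepsilon$ whenever $\mathbb E[B^2]<\infty$. Relaxing fairness by a constant factor therefore does not change the growth rate.

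We next identify $\kappa$. The pair $(B,\xi)$ has no atoms. For $p\in(0,1)$, there is thus an upper set $L_p$ in the lexicographic order with $\mathbb E[B^2;L_p]=p\,\mathbb E[B^2]$. There is also a size $x_p>0$ such that $B\ge x_p$ on $L_p$ and $B\le x_p$ off $L_p$.

For every $x$ we have $\mathbb E[B(B-x)^+]\ge\mathbb E[B(B-x);L_{1/2}]$, with equality at $x=x_{1/2}$. Hence $\psi(x)\le x\,\mathbb E[B;L_{1/2}]$, with equality at $x_{1/2}$, and

$$\kappa=\mathbb E[B;L_{1/2}]>0.\tag{4.1}$$

## 5 Finite variance

Throughout this section $\mathbb E[B^2]<\infty$. For each policy, we identify a set of jobs that it rarely serves and that can carry nearly the whole workload. The following proposition converts this into the mean sojourn time. Its proof is postponed to Section 5.3.

Let $h=h(B,\xi)\in[0,\infty]$ be a threshold that does not depend on $\rho$. Call job $j$ *held* while $R_j>h(B_j,\xi_j)$. Put

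$$n(h)=\mathbb E[(B-h)^+],\qquad w(h)=\mathbb E[B(B-h)^+].$$

**Proposition 5.1.** *There is a function $\omega$, depending only on $F$, with $\omega(\delta)\to0$ as $\delta\downarrow0$ and the following property. Let $\pi$ be FSP or FSJF, and suppose that the probability that $\pi$ is serving a held job tends to zero as $\rho\uparrow1$. Then, for all $\delta\in(0,1)$,*

$$n(h)\le\liminf_{\rho\uparrow1}\varepsilon\mathbb E[T_\pi]\le\limsup_{\rho\uparrow1}\varepsilon\mathbb E[T_\pi]\le n(h)+\frac{\frac12\mathbb E[B^2]-w(h)}{\delta}+\omega(\delta).$$

We use two facts repeatedly. A protective work-conserving policy satisfies $\sum_jY_j=\sum_jR_j$. Also, $Q\to\infty$ in probability, so the law of large numbers applies to the triples in (2.3).

### 5.1 The Fair Sojourn Protocol

Take $h=y$ with $y>y^*$. If FSP serves a held job, then all jobs with $R_j\le y$ are finished, and so

$$\sum_j\big(R_j-B_j\mathbf 1\{R_j>y\}\big)\le0.$$

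By (2.3), the summands have mean $\psi(y)/\mathbb E[B]>0$. The probability of this event therefore tends to zero, and Proposition 5.1 applies with $\frac12\mathbb E[B^2]-w(h)=\psi(y)$. Letting $y\downarrow y^*$ and then $\delta\downarrow0$ gives $\varepsilon\mathbb E[T_{\rm FSP}]\to\varphi$.

Since FSP is fair, $\varphi\ge\kappa$. For the upper bound, note that $\psi'(x)=\mathbb E[B;B>x]$ almost everywhere. Integration by parts and $\psi(x)\le\kappa x$ give

$$\varphi=\int_{y^*}^\infty\frac{y^*}{x^2}\,\psi'(x)\,dx=\int_{y^*}^\infty\frac{2y^*}{x^3}\,\psi(x)\,dx\le2\kappa.$$

Finally, let $B$ take the values $1$ and $M>1$ with probabilities $q$ and $q/M^2$. Then $\kappa=q/M$, $y^*=M/(M+1)$ and $\varphi=2q/(M+1)$. So $\varphi/\kappa\to2$ as $M\to\infty$, which proves Theorem 3.2.

### 5.2 Fair Shortest Job First

We first show that FSJF is protective. The invariant is that $\sigma(R_m)\ge0$ for every unfinished job $m$. It implies $\sigma(y)\ge0$ for all $y\ge0$, because $\sigma(0)=0$ and $\sigma$ can decrease in $y$ only at such points $R_m$.

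An arrival of size $x$ adds $\min\{x,y\}-x\mathbf 1\{x\le y\}\ge0$ to $\sigma(y)$, so it preserves the invariant. Between epochs, $\sum_j\min\{R_j,R_m\}$ falls at unit rate. Let $k$ be the job in service. If $R_m\ge R_k$, then $\sigma(R_m)$ is constant. Otherwise it falls at unit rate for a time at most $Y_k\le B_k$, and eligibility keeps it non-negative. The invariant gives $Y_m\le QR_m$, so job $m$ is finished when $R_m$ reaches zero.

Now fix $p<1/2$, write $x=x_p$, and fix $\eta\in(0,x)$. Call a job *large* if $(B_j,\xi_j)\in L_p$, and *small* otherwise. Let $h=\eta$ for large jobs and $h=\infty$ for small jobs. Suppose that FSJF is serving a held job $k$ at time $0$. There are two cases.

*Case 1: no small job is unfinished.* Then $\sum_j(R_j-B_j\mathbf 1\{j\text{ large}\})\le0$. The summands have mean $(\frac12-p)\mathbb E[B^2]/\mathbb E[B]>0$, so this has vanishing probability.

*Case 2: some small job is unfinished.* Let $i$ be such a job with earliest deadline. At the last decision epoch, $i$ was present and was not selected, so it was not eligible. Some unfinished job $m$ therefore had

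$$R_m<R_i\qquad\text{and}\qquad\sigma(R_m)<B_i\le x\le B_k.$$

Since $k$ was eligible, $R_m\ge R_k$. Hence $\sigma(R_m)$ has not changed since that epoch. At time $0$, the value $y=R_m$ lies in $(\eta,x)$, and all unfinished jobs with $R_j\le y$ are large. Consequently,

$$\sum_j\Big(\min\{R_j,y\}-B_j\mathbf 1\{j\text{ large},\ R_j\le y\}\Big)\le\sigma(y)<x.\tag{5.1}$$

For fixed $y\in[0,x]$, the summands have mean

$$f(y)=\mathbb E[\min\{\hat R,y\}]-y\,\frac{\mathbb E[B;L_p]}{\mathbb E[B]}.$$

This function is concave with $f(0)=0$, and (2.3) gives

$$f(x)=\frac{\mathbb E[B^2;L_p^c]-x^2\,\mathbb P(L_p)}{2\mathbb E[B]}\ge\frac{(1-2p)\mathbb E[B^2]}{2\mathbb E[B]}>0.$$

So $f\ge(\eta/x)f(x)>0$ on $[\eta,x]$. Both terms in (5.1) are monotone in $y$ and have finite, continuous means, so the law of large numbers holds uniformly in $y$. The probability that (5.1) holds for some $y\in[\eta,x]$ therefore tends to zero.

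Proposition 5.1 thus applies. As $p\uparrow1/2$ and $\eta\downarrow0$, we have $w(h)\to\mathbb E[B^2]/2$ and, by (4.1), $n(h)\to\kappa$. Letting $\delta\downarrow0$ afterwards gives $\varepsilon\mathbb E[T_{\rm FSJF}]\to\kappa$. This completes the proof of Theorem 3.1.

### 5.3 Proof of Proposition 5.1

Fix $K,M>0$ and put $\tau=M/\varepsilon$. Let $\mathcal O$ be the event that the PS queue at time $0$ contains a job of size at most $K$ that arrived before $-\tau$.

On $\mathcal O$ we have $\int_{-\tau}^0dt/Q(t)\le K$, and hence $\int_{-\tau}^0Q(t)\,dt\ge\tau^2/K$ by Cauchy–Schwarz. Markov's inequality gives $\mathbb P(\mathcal O)\le K/M$. Since $\mathbb E[Q^2]\le2/\varepsilon^2$,

$$\mathbb E[Q;\mathcal O]\le\varepsilon^{-1}\sqrt{2K/M}.\tag{5.2}$$

*Held jobs have received little service.* A job that is held at time $0$ has been held since its arrival. Off $\mathcal O$, the service received by the held jobs of size at most $K$ is at most the time spent on held jobs during $[-\tau,0]$. By hypothesis, this time has mean $o(1/\varepsilon)$. With (5.2) and (2.4) for the other contributions,

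$$\limsup_{\rho\uparrow1}\ \varepsilon\,\mathbb E\sum_{j\text{ held}}(B_j-Y_j)\le K\sqrt{2K/M}+\frac{\mathbb E[B^2;B>K]}{\mathbb E[B]}.$$

Let $M\to\infty$ and then $K\to\infty$ to obtain

$$\mathbb E\sum_{j\text{ held}}(B_j-Y_j)=o(1/\varepsilon).\tag{5.3}$$

*Lower bound.* By (2.4), the mean number of held jobs is $\lambda n(h)/\varepsilon$. The finished ones of size above $\delta$ have mean number $o(1/\varepsilon)$, by (5.3). Those of size at most $\delta$ have mean number at most $\lambda\delta/\varepsilon$. Since $\delta$ is arbitrary and $\mathbb E[N]=\lambda\mathbb E[T_\pi]$, the lower bound follows.

*Upper bound.* The mean workload is $\lambda\mathbb E[B^2]/(2\varepsilon)$. By (2.4) and (5.3),

$$\mathbb E\sum_{j\text{ not held}}Y_j=\frac\lambda\varepsilon\Big(\tfrac12\mathbb E[B^2]-w(h)\Big)+o(1/\varepsilon).$$

Dividing by $\delta$ bounds the mean number of jobs that are not held and have $Y_j>\delta$.

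It remains to count the jobs with $0<Y_j\le\delta$. Those of size at most $\delta$ or above $K$ have mean number at most $\lambda(\delta+\mathbb E[B;B>K])/\varepsilon$, and (5.2) covers the event $\mathcal O$. Any other such job is in service, or was preempted by an arrival in $[-\tau,0]$ while its remaining size was at most $\delta$.

The server spends a fraction at most $\lambda\delta$ of its time on jobs with remaining size at most $\delta$. Since Poisson arrivals see time averages, the mean number of these preemptions is at most $\lambda^2\delta M/\varepsilon$. Choosing $K=\delta^{-1/4}$ and $M=\delta^{-1/2}$ proves the upper bound with

$$\omega(\delta)=\delta+\mathbb E[B;B>\delta^{-1/4}]+\sqrt2\,\mathbb E[B]\,\delta^{1/8}+\delta^{1/2}/\mathbb E[B].\qquad∎$$

## 6 Infinite variance

This section proves Theorems 3.4 and 3.5. The policy is FSP or FSRPT, and $U_x$ denotes the total remaining size of the jobs of rank at most $x$.

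The idea is to look back to the start of the current busy period of these jobs. If little virtual time has passed since then, only jobs of moderate size are involved, and $U_x$ is dominated by a workload $W_b$. If much virtual time has passed, then PS has spent a lot of service on larger jobs, and the real queue has spent that service on the jobs in $U_x$ instead.

### 6.1 A sample-path bound

Fix $x>0$ and put $d=v(0)+x$. For $t\le0$, let $\mathcal A(t)$ be the set of unfinished jobs of rank at most $d-v(t)$. The remaining work in $\mathcal A(0)$ is $U_x$.

If $U_x>0$, let $[-u,0]$ be the current period during which $\mathcal A$ is non-empty, and let $a=v(0)-v(-u)$ be its virtual length. Otherwise put $u=a=0$. For $s>0$, define

$$S=\sum_j\Big(R_j\mathbf 1\{R_j\le x\}-A_j\mathbf 1\{R_j>x,\ A_j\le s\}\Big).$$

**Lemma 6.1.** *Both policies are protective. Let $s>0$ and $b=x+s$. If $a\le s$, then $U_x\le b+X_b(u)$. If $a>s$, then $U_x\le x+S$. In particular,*

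$$U_x\le b+W_b+S^+.\tag{6.1}$$

*Proof.* Assume $U_x>0$. A job with $d_j\le d$ belongs to $\mathcal A$ from its arrival until its completion.

A job with $d_j>d$ can enter $\mathcal A$ only under FSRPT, and only by being served until $Y_j=d-v(t)$. Just before it enters, it has least rank, so $\mathcal A$ is empty. At most one such job therefore belongs to $\mathcal A$ during $[-u,0]$. If there is one, it enters at time $-u$ with remaining size $x+a$. Let $I$ be the indicator that this job exists.

Let $J$ be the set of jobs that arrive in $[-u,0]$ and have $d_j\le d$. They have size at most $x+a$. The server works on $\mathcal A$ throughout $[-u,0]$, so

$$U_x\le(x+a)I+\sum_{j\in J}B_j-u.\tag{6.2}$$

For $a\le s$, this gives $U_x\le b+X_b(u)$.

The PS queue also provides $u$ units of service during $[-u,0]$. Of these, $aI$ go to the exceptional job and $B_j-R_j^+$ go to each $j\in J$. A further $A_j$ go to each job with $R_j>x$ and $A_j\le a$. These groups are disjoint, so (6.2) yields

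$$U_x\le x+\sum_{j:R_j\le x}R_j-\sum_{j:R_j>x,\,A_j\le a}A_j.\tag{6.3}$$

For $a>s$, the right-hand side is at most $x+S$.

The derivation of (6.3) is valid at any time. For an unfinished job $m$ with $R_m>0$, the choice $x=R_m$ gives $Y_m\le(Q+1)R_m$. So $m$ is finished when $R_m$ reaches zero. ∎

Given $Q$, the variable $S$ is a sum of i.i.d. copies of

$$\zeta=\hat R\,\mathbf 1\{\hat R\le x\}-\hat A\,\mathbf 1\{\hat R>x,\ \hat A\le s\}.$$

By (2.3),

$$\mathbb E[B]\,\mathbb E[\zeta]=\int_0^xr\bar F(r)\,dr-\int_0^sr\bar F(r+x)\,dr.\tag{6.4}$$

Suppose that $\mathbb E[\zeta]<0$. Given $Q=n\ge1$, apply $(z-m)^+\le z^2/(4m)$ with $z=S-n\mathbb E[\zeta]$ and $m=n|\mathbb E[\zeta]|$. This gives, at every load,

$$\mathbb E[S^+]\le\frac{\mathbb E[\zeta^2]}{4|\mathbb E[\zeta]|}.\tag{6.5}$$

Under (2.5) we can say more.

**Lemma 6.2.** *Assume (2.5). There is a constant $K\ge1$ such that, for all $x\ge x_0$ and $s=Kx$,*

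$$\mathbb E[U_x^2]\le Cx^2,\qquad \mathbb P(S>-x)\le\frac{C\varepsilon}{x\bar F(x)},\qquad \mathbb E[Q;S>-x]\le\frac C{x\bar F(x)}.$$

*Proof.* Integrating (2.5) gives

$$m_2(x)\le Cx^2\bar F(x),\qquad x\ge x_0.\tag{6.6}$$

The first integral in (6.4) equals $m_2(x)/2$. The second is at least $Dx^2\bar F(x)\int_0^Kt(1+t)^{-\gamma}dt$, and this last integral diverges as $K\to\infty$. Choose $K$ such that (6.4) is at most $-x^2\bar F(x)$.

We have $|\zeta|\le Kx$ and $\mathbb E|\zeta|\le Cx^2\bar F(x)$, so $\mathbb E[\zeta^2]\le Cx^3\bar F(x)$. Since $e^z\le1+z+z^2$ for $|z|\le1$, a sufficiently small $c$ satisfies

$$\mathbb E[e^{c\zeta/x}]\le1-c'x\bar F(x)=:z_x.$$

Therefore

$$\mathbb E[e^{cS/x}]\le\mathbb E[z_x^Q]=\frac{\varepsilon}{\varepsilon+\rho c'x\bar F(x)},\qquad \mathbb E[Qe^{cS/x}]\le\mathbb E[Qz_x^Q]\le\frac1{1-z_x}.$$

These bounds give the last two claims, and also $\mathbb E[(S^+)^2]\le Cx^2$.

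Finally, $1-\rho(b)\ge\lambda b\bar F(b)$, so (2.1) and (6.6) give $\mathbb E[W_b]\le Cb$. The Pollaczek–Khintchine formula for the second moment gives

$$\mathbb E[W_b^2]\le2\mathbb E[W_b]^2+\tfrac23b\,\mathbb E[W_b]\le Cb^2.$$

The first claim now follows from (6.1). ∎

### 6.2 The Fair Sojourn Protocol

Under FSP, an arriving job of size $x$ finds work ahead of it that is distributed as $U_x$. A later arrival can overtake it only if its size is less than $x$. The sojourn time is thus at most a busy period of such jobs, started by $U_x+x$. Together with fairness, this gives

$$\mathbb E[T_{\rm FSP}(x)]\le\min\left\{\frac{\mathbb E[U_x]+x}{1-\rho(x-)},\ \frac x\varepsilon\right\}.\tag{6.7}$$

*Proof of Theorem 3.4(1).* Fix $x$. Since $\mathbb E[B^2]=\infty$, the right-hand side of (6.4) is negative for large $s$. By (6.1), (6.5) and (2.1), $\mathbb E[U_x]$ is bounded in $\rho$. Use the first bound in (6.7) for sizes up to $x$, and the second for larger sizes. This gives

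$$\limsup_{\rho\uparrow1}\varepsilon\mathbb E[T_{\rm FSP}]\le\mathbb E[B;B>x].$$

Let $x\to\infty$. ∎

*Proof of Theorem 3.4(2).* Lemma 6.2 gives $\mathbb E[U_x]\le C\max\{x,x_0\}$. By (6.7),

$$\lambda\mathbb E[T_{\rm FSP}]\le C+C\int\frac{d\rho(x)}{1-\rho(x-)}\le C+C\ell.$$

The matching lower bound is (2.2). ∎

### 6.3 Fair SRPT

We now prove Theorem 3.4(3). Let $x_\rho$ be the critical size of [11], defined by $G(x_\rho)=\rho$. By (2.5) and (2.6), $1-G(x)$ lies between constant multiples of $x\bar F(x)$ for $x\ge x_0$. It follows that

$$\mathbb E[B;B>x_\rho]=O(\varepsilon),\qquad x\bar F(x)\ge c\,\varepsilon\,(x_\rho/x)^{\gamma'-1}\quad(x_0\le x\le x_\rho),\qquad \log x_\rho=O(\ell).\tag{6.8}$$

Let $N_0$ count the unfinished jobs with $Y_j\le x_0$. A job with $x_0<Y_j\le x_\rho$ satisfies $1=Y_j\big(\int_{Y_j}^{x_\rho}x^{-2}dx+1/x_\rho\big)$. Since its rank is at most $Y_j$,

$$N\le N_0+\int_{x_0}^{x_\rho}\frac{U_x}{x^2}\,dx+\frac{U_{x_\rho}}{x_\rho}+\#\{j:B_j>x_\rho\}.\tag{6.9}$$

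The last two terms have bounded means, by Lemma 6.2, (2.4) and (6.8).

*The term $N_0$.* Apply Lemma 6.1 with $x=x_0$ and $s=Kx_0$. If $a>s$, then $N_0\le Q\mathbf 1\{S>-x_0\}$, which has bounded mean by Lemma 6.2.

If $a\le s$, then $N_0$ is at most one plus the number of arrivals in $[-u,0]$. Moreover $u\le\sup\{t:X_b(t)\ge-b\}$. Both quantities only increase if we add arrivals to raise the rate to $1/\mathbb E[B]$. At that rate, $X_b$ still has bounded jumps and negative drift, so the supremum has an exponential tail. Hence $\mathbb E[N_0]=O(1)$.

*Comparison with SRPT.* Fix $x\ge x_0$ and consider $U_x(t)$ as a process. It falls at unit rate when positive, and it jumps when a job first has rank at most $x$. This happens in one of three ways:

1. a job of size at most $x$ arrives;
2. a larger job reaches rank $x$ with $Y_j=x$;
3. a larger job reaches rank $x$ with $R_j=x<Y_j$.

Let $U_x^\circ(t)$ be the workload process that has only the jumps of the first two types. Then $U_x^\circ\le U_x$.

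Jumps of the second type have size $x$ and some rate $\nu\le\lambda\bar F(x)$. They occur only when $U_x$, and hence $U_x^\circ$, was zero just before. Rate conservation for $(U_x^\circ)^2$ gives

$$2\mathbb E[U_x^\circ]=\lambda\mathbb E[B^2;B\le x]+2\rho(x)\mathbb E[U_x^\circ]+\nu x^2.$$

Therefore

$$\mathbb E[U_x^\circ]\le\frac{\lambda m_2(x)}{2(1-\rho(x))},\tag{6.10}$$

which is the value of $\mathbb E[V_x]$ under SRPT.

Let $\mathcal D_x$ be the event that $U_x>0$ and the set $J$ in the proof of Lemma 6.1 contains a job of size greater than $x$. Suppose that $U_x>0$. Both processes vanish just before time $-u$. A job that causes a jump of the third type in $[-u,0]$ has deadline at most $d$, so it belongs to $J$. Hence

$$U_x\le U_x^\circ+U_x\mathbf 1_{\mathcal D_x}.\tag{6.11}$$

*The event $\mathcal D_x$ is rare.* Fix a small $\eta>0$, and put $\tau=1/(\sqrt\eta\,\bar F(x))$, $s=Kx$ and $b=x+s$. On $\mathcal D_x$, at least one of the following four events occurs.

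(a) *$a>s$.* Then $S>-x$, which has probability at most $C\varepsilon/(x\bar F(x))$.

(b) *$a\le s$ and $u>\tau$.* Then $X_b(t)\ge-b$ for some $t\ge\tau$. The process $X_b$ has drift $-\mu$, where $\mu=1-\rho(b)\ge cx\bar F(x)$. Its variance per unit time is at most $Cx^2\bar F(x)$. For small $\eta$ we have $\mu\tau\ge2b$. Doob's inequality for the reversed martingale $X_b(t)/t$ then bounds the probability by

$$\mathbb P\Big(\sup_{t\ge\tau}\frac{X_b(t)+\mu t}t\ge\frac\mu2\Big)\le\frac{Cx^2\bar F(x)}{\mu^2\tau}\le C\sqrt\eta.$$

(c) *$v(0)-v(-\tau)>\eta x$.* Virtual time has mean speed $\sum_{n\ge1}\varepsilon\rho^n/n=\varepsilon\ell$. So the probability is at most $\varepsilon\ell/(\eta^{3/2}x\bar F(x))$.

(d) *$u\le\tau$ and $a\le\eta x$.* Then a job with size in $(x,(1+\eta)x]$ arrives in $[-\tau,0]$. With $g=-\log\bar F$, the probability is at most $\lambda\eta^{-1/2}\big(g((1+\eta)x)-g(x)\big)$.

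Integrate these probabilities against $dx/x$ over $[x_0,x_\rho]$. For (a) and (c), cap the bounds at one and use (6.8); the integrals are $O(\log\ell)$ for fixed $\eta$. Event (b) contributes at most $C\sqrt\eta\,\ell$. For (d) the integral telescopes:

$$\int_{x_0}^{x_\rho}\big(g((1+\eta)x)-g(x)\big)\frac{dx}x\le\int_{x_\rho}^{(1+\eta)x_\rho}g(x)\frac{dx}x\le\eta\,g(2x_\rho)\le C\eta\,\ell.$$

The last step uses (2.5) and (6.8). Since $\eta$ is arbitrary, $\int_{x_0}^{x_\rho}\mathbb P(\mathcal D_x)\,dx/x=o(\ell)$.

Two applications of Cauchy–Schwarz, together with Lemma 6.2, give

$$\int_{x_0}^{x_\rho}\frac{\mathbb E[U_x;\mathcal D_x]}{x^2}\,dx\le C\int_{x_0}^{x_\rho}\sqrt{\mathbb P(\mathcal D_x)}\,\frac{dx}x=o(\ell).$$

Combining (6.9)–(6.11) with (2.2), we conclude that

$$\lambda\mathbb E[T_{\rm FSRPT}]\le\lambda\mathbb E[T_{\rm SRPT}]+o(\ell)=(1+o(1))\,\lambda\mathbb E[T_{\rm SRPT}].$$

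Since $\mathbb E[T_{\rm SRPT}]\le T_{\rm fair}\le\mathbb E[T_{\rm FSRPT}]$, the proof of Theorem 3.4 is complete. ∎

### 6.4 The boundary case

Let $\bar F(x)=x^{-2}$ for $x\ge1$. Then $\mathbb E[B]=2$ and, for $b\ge1$,

$$\mathbb E[B^2;B\le b]=2\log b,\qquad 1-\rho(b)=\varepsilon+2\lambda/b.$$

For the lower bound, apply Proposition 4.1 with $\theta=1$, $b=\ell/\varepsilon$ and $y=e^2\sqrt b$. Since $2\lambda<1$, we have $1/(1-\rho(b))\ge(1-1/\ell)/\varepsilon$. Also $\mathbb E[B(B-y)^+;B\le b]\le2\log(b/y)=\log b-4$. Using $\log b\le2\ell$, we obtain

$$T_{\rm fair}\ge\frac1{\varepsilon y}\Big(4-\frac{\log b}\ell\Big)\ge\frac{2e^{-2}}{\sqrt{\varepsilon\ell}}.$$

For the upper bound, let $x\ge1$ and $s=e^3x^2$. The first integral in (6.4) equals $\frac12+\log x$. The second is at least $\log(s/x)-1=2+\log x$. Hence $\mathbb E[\zeta]\le-3/4$.

Moreover $\mathbb E[\zeta^2]\le(x+s)/2$, because $r^2\bar F(r)\le1$. By (6.1), (6.5) and (2.1), we get $\mathbb E[U_x]\le Cx^2\log(ex)$. For any $z\ge1$, (6.7) now gives

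$$\mathbb E[T_{\rm FSP}]\le C\int_1^zx^3\log(ex)\,dF(x)+\frac{\mathbb E[B;B>z]}\varepsilon\le Cz\log(ez)+\frac2{z\varepsilon}.$$

The choice $z=(\varepsilon\ell)^{-1/2}$ proves Theorem 3.5. ∎
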